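\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slq}{\mathit{Slq}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Measure, Parity and the ``Square-Peg'' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantarella, Denne and McCleary proved that the smooth closed curves in $\R^k$ with an odd number of inscribed square-like quadrilaterals are dense, and asked whether they have full measure. We prove a transversality theorem for configuration spaces which holds for almost every polynomial perturbation and, for isolated intersections, for Lipschitz submanifolds. It follows that almost every small quadratic perturbation of an embedded curve has an odd number of inscribed square-like quadrilaterals, provided that the curve is $C^1$, or has finite total curvature and no cusps, or has local chord-arc constant less than $3$. Affine perturbations do not suffice, and the constant $3$ is sharp. We then show that parity fails for rectifiable curves in general: for every $n\ge1$ there is a bi-Lipschitz Jordan curve, smooth except at one point, all of whose $C^1$-small deformations have exactly $n$ inscribed squares.
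\end{abstract}

\maketitle

\section{Introduction}

How many squares have all four vertices on a given Jordan curve? Toeplitz \cite{T} asked in 1911 whether there is always at least one. The classical partial answers, from Schnirel'man \cite{Sch} to Stromquist \cite{St} and Matschke \cite{M1,M2}, rest on the principle that a generic curve has an odd number. Symplectic methods \cite{GL} have since carried existence much further. Asano and Ike \cite{AI} proved that every rectifiable Jordan curve inscribes every rectangle up to similarity, and still rougher curves are treated in \cite{AI2,LP}. These results do not count the squares.

Cantarella, Denne and McCleary \cite{CDM,CDM2} made the parity principle precise with a transversality theorem for configuration spaces. They showed that every embedded $C^1$ closed curve in $\R^k$ is $C^1$-close to a smooth one with an odd number of inscribed square-like quadrilaterals, counting those whose vertices occur in order along the curve. They asked whether ``dense'' can be replaced by ``of full measure.'' They also proved existence for curves of finite total curvature without cusps \cite{CDM,CDM3}, by a limiting argument which loses the count.

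This paper answers their question and shows where parity ends.
\begin{itemize}
\item For \emph{every} rectifiable curve, almost every quadratic image has only transverse inscribed square-like quadrilaterals. The count is finite and odd for almost every small quadratic perturbation if the curve is $C^1$, has finite total curvature without cusps, bounds a planar Lipschitz domain, or has local chord-arc constant less than $3$ (Theorem~\ref{thm:odd}).
\item The degree $2$ and the constant $3$ are both optimal (Proposition~\ref{prop:sharp}).
\item Parity does not extend to all rectifiable curves, in any sense of ``generic'' based on small $C^1$ perturbations. Every $n\ge1$ is the exact number of squares on some bi-Lipschitz Jordan curve and on all of its $C^1$-small deformations (Theorem~\ref{thm:spiral}).
\end{itemize}
In particular, there is a curve with exactly two squares, neither of which can be removed or split by a small $C^1$ deformation.

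Here is the idea behind this example. A union of two congruent logarithmic spirals is preserved by a one-parameter group of similarities, so its inscribed squares come in families which shrink to the center. Generically there are none, but a family appears along certain walls in the space of such unions. If the shape of the spirals changes slowly with the radius and crosses a wall, the curve acquires a single square. The square which would ordinarily accompany it has been lost in the center. The difficulty is to reach a wall carrying exactly one family without crossing any other. We do this by an explicit calculation near the spirals which contain the square $0,\,1,\,1+i,\,i$.

Our transversality theorem is an application of parametric transversality, in the spirit of the theory of prevalence \cite{HSY}, and our degree argument adapts Matschke's. To our knowledge the sharp form of the parity theorem and the counterexample are new. Toeplitz's question for arbitrary continuous curves is not settled here.

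\section{Configuration Spaces}

Write $C_n(M)$ for the space of ordered $n$-tuples of distinct points of a manifold $M$, and put $S^1=\R/\Z$. A \emph{curve} is a Lipschitz embedding $\gamma\colon S^1\to\R^k$, with $k\ge2$. Every embedded rectifiable closed curve has such a parametrization.

We compactify the space of quadruples in cyclic order on $S^1$ by recording the gaps between the points:
\[
K=\{(t;g_1,g_2,g_3,g_4)\in S^1\times\R^4: g_i\ge0,\ \textstyle\sum g_i=1\},\qquad t_1=t,\quad t_{i+1}=t_i+g_i .
\]
All four points coincide exactly on the four \emph{corner circles} $\{g_i=1\}$. Cyclic relabeling $(t;g_1,g_2,g_3,g_4)\mapsto(t+g_1;g_2,g_3,g_4,g_1)$ generates an action of $\Z/4\Z$. It is free, because a point fixed by the square of the generator would have $g_1+g_2$ equal to $1/2$ and also an integer.

We will use the mod $2$ Euler number of a continuous section of a rank $4$ vector bundle over the compact $4$-manifold $K/(\Z/4\Z)$. It is defined when the section does not vanish on the boundary, and it is unchanged by homotopies of such sections. If the zeros are isolated, it is the sum of their local degrees.

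\section{Special Submanifolds of Configuration Spaces}

For $p_1,\dots,p_4\in\R^k$ put $\ell_i=|p_i-p_{i+1}|$, with indices mod $4$. Let $V=\bigl(\R^4/\R(1,1,1,1)\bigr)\oplus\R$, and define
\[
F(p_1,p_2,p_3,p_4)=\bigl([\ell_1,\ell_2,\ell_3,\ell_4],\ |p_1-p_3|-|p_2-p_4|\bigr)\in V .
\]
This map is equivariant under cyclic relabeling, which shifts the first factor of $V$ and negates the second. Its zero set $\slq$ in $C_4(\R^k)$ is the space of \emph{square-like quadrilaterals}. A square-like quadrilateral lying in a plane is a square.

\begin{lemma}[cf.\ \cite{CDM}]
The map $F$ is a submersion along $\slq$. Hence $\slq$ is a smooth submanifold of codimension $4$.
\end{lemma}

\begin{proof}
If the four points are affinely independent, the six distances have independent differentials. At a planar square these differentials satisfy exactly one linear relation, and it is invariant under cyclic relabeling. No nonzero functional on $V$ is invariant, so the relation is not a combination of the components of $F$.
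\end{proof}

\begin{definition}
A square-like quadrilateral $\gamma(t_1),\dots,\gamma(t_4)$ is inscribed \emph{in order} if, after reversing its labels if necessary, the $t_i$ occur in cyclic order on $S^1$. It is \emph{transverse} if $\gamma$ is differentiable at each $t_i$ and the derivative of
\[
F_\gamma(t_1,\dots,t_4)=F(\gamma(t_1),\dots,\gamma(t_4))
\]
is invertible there. We always count quadrilaterals up to relabeling.
\end{definition}

At a transverse zero we have $F_\gamma(t+h)=Lh+o(|h|)$ with $L$ invertible. So the zero is isolated and has local degree $\pm1$, even though $\gamma$ is only Lipschitz.

In the plane $\C$, the tangent space to $\slq$ consists of the vector fields $z\mapsto\alpha z+b$. A square on a regular curve is therefore transverse exactly when no nonzero field of this form is tangent to the curve at all four vertices.

\begin{lemma}\label{lem:sym}
Let a plane curve be regular and $C^1$ near the points $\pm1\pm i$, and suppose that its four tangent lines there are permuted by the reflections in the coordinate axes. If these lines are not parallel to an axis or to a diagonal, the square is transverse.
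\end{lemma}

\begin{proof}
The map sending a field $\alpha z+b$ to its four normal components commutes with the reflections. The fields $1,\,i,\,z,\,iz$ belong to the four distinct characters of the reflection group, and by hypothesis each has nonzero image.
\end{proof}

A noncircular ellipse has exactly one inscribed square \cite{CDM}. It is in order, and it is transverse by Lemma~\ref{lem:sym}.

The next configurations, modeled on Matschke's special trapezoids \cite{M1}, control the behavior of $F_\gamma$ near the corner circles.

\begin{definition}
Four distinct points $p_1,\dots,p_4$ are \emph{special} if
\[
\ell_1=\ell_2=\ell_3\ge\ell_4\qquad\text{and}\qquad |p_1-p_3|=|p_2-p_4|.
\]
A curve is \emph{plain} if no sufficiently short subarc passes successively through the points $p_1,p_2,p_3,p_4$ of a special quadruple.
\end{definition}

The \emph{local chord-arc constant} of a curve is the limit, as $\delta\to0$, of the supremum of the ratio of length to chord over all subarcs of length at most $\delta$.

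\begin{proposition}\label{prop:plain}
Suppose that a curve $\gamma$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] Its unit tangent has one-sided limits at every point, and the two limits are never opposite.
\item[(b)] Its local chord-arc constant is less than $3$.
\item[(c)] It lies in $\R^2$ and is locally the graph of a Lipschitz function in suitable coordinates.
\end{enumerate}
Then $\phi\circ\gamma$ is plain for every map $\phi$ sufficiently $C^1$-close to the identity on a ball containing $\gamma$.
\end{proposition}

Condition (a) includes the regular $C^1$ curves and the curves of finite total curvature without cusps. Condition (c) includes all convex curves.

\begin{proof}
An arc through a special quadruple has length at least $3\ell_1\ge3\ell_4$. Condition (b) persists under small $C^1$ perturbations, so this settles (b).

For the other cases we use the following fact.
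\begin{quote}
If $e,f,g$ are unit vectors in a plane with $|e+f|=|f+g|$ and $|e+f+g|\le1$, then they do not lie in a common open half-plane.
\end{quote}
Indeed $e\cdot f=f\cdot g$, so either $g=e$ or $e+g=2(e\cdot f)f$. In the first case $|2e+f|\le1$ forces $f=-e$. In the second case $|1+2e\cdot f|\le1$, so $e\cdot f\le0$ and $e+g+2|e\cdot f|f=0$. This proves the fact. The normalized vectors $p_2-p_1$, $p_3-p_2$, $p_4-p_3$ of a special quadruple satisfy its two length conditions.

In case (c), finitely many open arcs cover $\gamma$, and on each the forward chords lie in a closed convex cone containing no line. After a small $C^1$ perturbation they still lie in an open half-plane, so the fact applies.

Condition (a) is preserved by diffeomorphisms. If special quadruples occurred on arcs shrinking to a point, their three normalized chords would subconverge to unit vectors in the convex cone spanned by the two one-sided tangents there. This cone is planar and contains no line, which contradicts the fact.
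\end{proof}

\section{Configuration Spaces and Transversality}

The transversality theorem of \cite{CDM} perturbs a smooth submanifold in an infinite-dimensional space of maps. We replace that space by a finite-dimensional one. This gives a statement about measure and requires very little differentiability. Polynomial interpolation has been used for related purposes in \cite{GY,HSY}.

\begin{theorem}[Transversality for almost every perturbation]\label{thm:trans}
Let $M$ be a compact smooth $m$-manifold, let $Z\subset(\R^k)^n$ be a smooth submanifold of codimension $c$, and put $d=mn-c$. Let $f\colon M\to\R^k$ be a map and $\iota\colon M\to\R^a$ an injective map. Suppose both are of class $C^{d,1}$ if $d\ge1$, and Lipschitz if $d\le0$.

Then for almost every polynomial map $P\colon\R^a\to\R^k$ of degree at most $n-1$, the map $C_n(M)\to(\R^k)^n$ induced by $f+P\circ\iota$ is transverse to $Z$.
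\end{theorem}

When $d=0$, the conclusion includes the differentiability of $f+P\circ\iota$ at each point of each configuration mapping to $Z$. When $d<0$, it says that there are no such configurations.

\begin{proof}
Let $\mathcal P$ be the space of polynomial maps of degree at most $D$, and let $N=\dim\mathcal P$. Call points $q_1,\dots,q_n\in\R^a$ \emph{independent} if $P\mapsto(P(q_1),\dots,P(q_n))$ is onto. This is an open condition. It holds for all distinct points when $D=n-1$, as one sees from products of $n-1$ affine functions. So it is enough to prove, for any $D$:
\begin{quote}
$(*)$ For almost every $P\in\mathcal P$, transversality holds at every configuration $x$ for which the points $\iota(x_i)$ are independent.
\end{quote}

For $y=(p_i,q_i)_{i}\in(\R^k\times\R^a)^n$, put $G(y,P)=(p_i+P(q_i))_i$. Write $Z$ locally as the zero set of a submersion $h$ to $\R^c$. Where the $q_i$ are independent, $D_P(h\circ G)$ is onto. By the implicit function theorem, the solutions of $h\circ G=0$ are locally given by $P=\Pi(y,w)$. Here $\Pi$ is smooth, $w$ ranges over an open subset of $\R^{N-c}$, and the image of $D_w\Pi$ is the kernel of $D_P(h\circ G)$. Countably many such charts cover all the solutions.

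Put $y(x)=(f(x_i),\iota(x_i))_i$ and $\Phi(x,w)=\Pi(y(x),w)$. In coordinates, $\Phi$ maps an open subset of $\R^{N+d}$ to $\R^N$ and has the same regularity as $f$ and $\iota$. Where $y$ is differentiable, we may differentiate the identity $h(G(y(x),\Phi(x,w)))=0$ to obtain
\[
D_P(h\circ G)\circ D_x\Phi=-D_y(h\circ G)\circ D_xy .
\]
Thus $D\Phi$ is onto exactly when the right side is onto, which is the required transversality at $x$ for $P=\Phi(x,w)$.

If $d\ge1$, the critical values of a $C^{d,1}$ map $\R^{N+d}\to\R^N$ have measure zero, by Bates's form of Sard's theorem \cite{B}. If $d<0$, the whole image of the locally Lipschitz map $\Phi$ has measure zero. Suppose $d=0$. By Rademacher's theorem, $f$ and $\iota$ are differentiable at every $x_i$ for almost every $(x,w)$, and $\Phi$ carries the exceptional null set to a null set. By the area formula \cite{EG}, the remaining points at which $D\Phi$ is singular also have null image. This proves $(*)$.
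\end{proof}

\begin{remark}
For $n\ge3$ the degree $n-1$ cannot be lowered. Let $f=\iota$ be a curve in $\R^{n-1}$ containing a straight segment, and let $Z$ be the hypersurface of $n$-tuples whose affine span is a hyperplane. For almost every $P$ of degree at most $n-2$, the segment becomes a polynomial curve spanning a hyperplane. An open set of configurations then maps into $Z$.
\end{remark}

For square-like quadrilaterals, degree $2$ is enough.

\begin{corollary}\label{cor:quad}
Let $\gamma$ be a curve in $\R^k$.
\begin{enumerate}
\item[(i)] For almost every polynomial map $Q\colon\R^k\to\R^k$ of degree at most $2$, every square-like quadrilateral inscribed in $Q\circ\gamma$ is transverse.
\item[(ii)] If $f\colon S^1\to\R^k$ is Lipschitz, the same holds for $f+T$, for almost every trigonometric polynomial $T$ of degree at most $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Four distinct points which are not collinear are independent for $D=2$. Given one of them, two of the others span a line which misses it. A product of two affine functions then vanishes at the other three points but not at the given one.

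For (ii), apply $(*)$ with $Z=\slq$ and with $\iota$ the unit circle in $\R^2$. For (i), take $f=0$ and $\iota=\gamma$. We must check that $Q$ never carries four collinear points to a square-like quadrilateral. Their images have the form $a+bs_j+cs_j^2$, so they are coplanar and would form a square. Then $b$ and $c$ are linearly independent, and the parallelogram law gives
\[
s_1+s_3=s_2+s_4,\qquad s_1^2+s_3^2=s_2^2+s_4^2 .
\]
Hence $\{s_1,s_3\}=\{s_2,s_4\}$, a contradiction.
\end{proof}

\section{Applications}

\subsection{The ``square-peg'' theorem for almost every curve}

\begin{theorem}\label{thm:odd}
Let $\gamma$ be a curve in $\R^k$ satisfying one of the conditions (a), (b), (c) of Proposition~\ref{prop:plain}. For almost every polynomial map $Q$ of degree at most $2$ in a neighborhood of the identity, the square-like quadrilaterals inscribed in order in $Q\circ\gamma$ are transverse, and their number is finite and odd.
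\end{theorem}

\begin{proof}
By Proposition~\ref{prop:plain} and Corollary~\ref{cor:quad}, it suffices to prove the following: if a curve $\eta$ is plain, and all square-like quadrilaterals inscribed in order in it are transverse, then their number is finite and odd.

Regard $F_\eta$ as a continuous equivariant map $K\to V$. Let $e_i\in V$ be the class of the $i$th standard basis vector of $\R^4$. For small $\delta$, the sets $U_i=\{g_i>1-\delta\}$ are disjoint, and we claim that
\begin{equation}\label{eq:ray}
F_\eta\notin\R_{\le0}\,e_i\quad\text{on } U_i\setminus\{g_i=1\}.
\end{equation}
At an interior point of $K$, a failure of \eqref{eq:ray} is a special quadruple on a short arc. At a boundary point, some $\ell_j$ with $j\ne i$ vanishes. A failure would then make all four sides vanish, which happens only on the corner circles.

Choose continuous functions $\psi_i\colon K\to[0,1]$, permuted by relabeling, with $\psi_i$ supported in $U_i$ and equal to $1$ near $\{g_i=1\}$. Put
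\[
\widetilde F_\eta=\Bigl(1-\sum\psi_i\Bigr)F_\eta+\sum\psi_ie_i .
\]
By \eqref{eq:ray}, this map has the same zeros as $F_\eta$ in the interior of $K$, and it agrees with $F_\eta$ near them.

On the face $\{g_j=0\}$ we have $\ell_j=0$ and $\psi_j=0$. So the first component of $\widetilde F_\eta$ is the class of a nonconstant vector in $\R^4$ whose $j$th entry is minimal. This condition excludes zero, is preserved by convex combinations, and does not depend on $\eta$.

It follows that the zeros of $\widetilde F_\eta$ form a compact discrete set, and so are finite in number. It also follows that the linear homotopy from $\widetilde F_\eta$ to the corresponding map for an ellipse has no zeros on $\partial K$. Both maps descend to sections of the same bundle over $K/(\Z/4\Z)$, and these sections have the same Euler number mod $2$. Every zero has local degree $\pm1$, and the ellipse has just one.
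\end{proof}

In \cite{CDM} it is suggested that the odd count might hold almost surely for a natural measure on curves, as in Morgan's theorem on area-minimizing surfaces \cite{Mo}. It does, for a large class of measures.

\begin{corollary}
Let $\gamma$ be a random Fourier series with coefficients in $\R^k$ which converges almost surely in $C^1$. Suppose that the coefficients of degree at most $2$ have a joint density and are independent of the rest. Then almost surely, if $\gamma$ is a regular embedding, it has an odd number of square-like quadrilaterals inscribed in order.
\end{corollary}

\begin{proof}
Condition on the coefficients of degree greater than $2$. Then apply Corollary~\ref{cor:quad}(ii) and the proof of Theorem~\ref{thm:odd}.
\end{proof}

\begin{remark}\label{rem:all}
For regular $C^1$ Jordan curves in the plane, the number of \emph{all} inscribed squares is also odd when they are transverse. Join the curve to an ellipse by a $C^1$ isotopy. Short chords near a point are nearly parallel, uniformly along the isotopy, so the sides of inscribed squares are bounded below. The zeros of $F_\gamma$ therefore stay in a compact subset of $C_4(S^1)$. Their number modulo dihedral relabeling has constant parity.
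\end{remark}

We show next that two hypotheses of Theorem~\ref{thm:odd} are sharp. A \emph{small deformation} of a plane curve is its image under a map which is sufficiently $C^1$-close to the identity on a disc containing the curve.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] There is a smooth convex curve such that each of its images under affine maps near the identity has infinitely many squares inscribed in order.
\item[(ii)] For every $c>3$ there is a Jordan curve with local chord-arc constant less than $c$, all of whose small deformations have infinitely many squares inscribed in order.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take a convex curve containing two long parallel segments facing each other. Squares slide between them in every nearby affine image.

For (ii), start with a smooth Jordan curve containing the segment $[-1,1]$ of the real axis. For each large $j$, put $w_j=10^{-j}$ and replace $[3w_j,4w_j]$ by the other three sides of a square erected on it.

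Near the origin this curve has chord-arc constant $3$. An arc which is monotone in height has ratio at most $\sqrt2$. In any other arc, each vertical piece is adjacent to a completely traversed horizontal edge, which is either the top of its bump or a gap between two bumps. The vertical pieces adjacent to such an edge have total length at most twice the length of the edge. So the length of the arc is at most three times its horizontal displacement.

Now stretch each bump slightly in the vertical direction, so that its two walls contain the vertices of a square in their interiors. Then tilt the walls slightly and symmetrically at these four vertices. By Lemma~\ref{lem:sym} the square becomes transverse, and it is inscribed in order. If we make the same modification to every bump, up to similarity, the whole change is bi-Lipschitz with constant as near $1$ as we like. The local chord-arc constant is then less than $c$.

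Rescaling does not change the derivative of a deformation. So one application of the inverse function theorem shows that all these squares persist under every small deformation.
\end{proof}

\subsection{Every positive number of squares occurs stably}

In Proposition~\ref{prop:sharp} parity fails because finiteness fails. One might still expect a finite, stable count to be odd. This is false.

\begin{theorem}\label{thm:spiral}
For every integer $n\ge1$ there is a bi-Lipschitz Jordan curve $\gamma$, smooth except at one point, such that $\gamma$ and every small deformation of $\gamma$ have exactly $n$ inscribed squares. All of these squares are transverse and inscribed in order. If $n$ is odd, $\gamma$ may be taken smooth everywhere.
\end{theorem}

We first study a model. For $\kappa\ge0$ and $0<\beta\le\pi$, put
\[
u_\kappa(z)=\arg z-\kappa\log|z|\in\R/2\pi\Z,\qquad
X(\kappa,\beta)=\{0\}\cup\{u_\kappa=0\}\cup\{u_\kappa=\beta\}.
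\]
This is a pair of logarithmic spirals joined at the origin. Since $u_\kappa(zz')=u_\kappa(z)+u_\kappa(z')$, it is preserved under multiplication by any point of the first arm $\{u_\kappa=0\}$.

The set $X(0,\pi)$ is a line, and $X(0,\beta)$ is a pair of rays. None of these contains a square. Each ray would have to contain exactly two vertices, and a ray can neither be parallel to the other along the opposite side nor contain a diagonal through the common endpoint.

Any square with a vertex at $a\ne0$ can be written, in cyclic order, as
\begin{equation}\label{eq:square}
a\cdot(1,\,w,\,w'',\,w'),\qquad w'=1+i-iw,\qquad w''=(1-i)w+i,
\end{equation}
for a unique $w\ne1$.

\begin{lemma}\label{lem:arms}
Suppose $0<\kappa\le2.3$ and $1.55\le\beta\le\pi/2$. Write a square inscribed in $X(\kappa,\beta)$ in the form \eqref{eq:square}, with $a$ a vertex of largest modulus. Then $a$ lies on the first arm,
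\[
w=e^{-\varphi/\kappa-i\varphi}\quad\text{for some }\varphi\in(0,\pi/2],
\qquad\text{and}\qquad
\arg w'-\kappa\log|w'|=\beta,
\]
where $\arg w'\in[0,\pi/2]$.
\end{lemma}

\begin{proof}
We have $|w-(1-i)|=|w'|\le1$ and $|w'-(1+i)|=|w|\le1$. So $w$ lies in the closed fourth quadrant, $w'$ lies in the closed first quadrant, and both moduli are between $\sqrt2-1$ and $1$. We use the corresponding arguments to regard $u_\kappa(w)$ and $u_\kappa(w')$ as real numbers.

Since $w'\ne1$,
\[
0<u_\kappa(w')\le\frac\pi2+2.3\log(\sqrt2+1)<3.6 .
\]
Modulo $2\pi$, this number is $u_\kappa(aw')-u_\kappa(a)$, which is $0$, $\beta$ or $-\beta$. As $2\pi-\beta>4.7$, it equals $\beta$, and so $u_\kappa(a)=0$.

Write $w=re^{-i\varphi}$. The disc $|w-(1-i)|\le1$ lies in the half-plane $r(\cos\varphi+\sin\varphi)\ge2-\sqrt2$. Also $(\cos\varphi+\sin\varphi)^2\le1+2\varphi$. Therefore
\[
-\frac\pi2\le u_\kappa(w)\le-\varphi+1.15\log(1+2\varphi)-2.3\log(2-\sqrt2)<1.54,
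\]
where the last expression in $\varphi$ is largest at $\varphi=0.65$. Modulo $2\pi$, the number $u_\kappa(w)$ is $0$ or $\beta$. Hence it is $0$.
\end{proof}

Put $\kappa_*=\pi/(2\log2)=2.266\ldots$. The square $0,\,1,\,1+i,\,i$ is inscribed in $X(\kappa_*,\pi/2)$. The wall we need lies near this parameter.

\begin{proposition}\label{prop:wall}
There are numbers $0<\kappa_0<\kappa_*$ and $1.55<\beta_1<\beta_0<\pi/2$, and a point $w_0\in\C$, with the following properties. Let $\Lambda$ be the polygonal path with vertices
\[
(0,\pi),\quad(0,\pi/2),\quad(\kappa_0,\pi/2),\quad(\kappa_0,\beta_1).
\]
\begin{enumerate}
\item[(i)] For $(\kappa,\beta)\in\Lambda$, the set $X(\kappa,\beta)$ contains a square only when $(\kappa,\beta)=(\kappa_0,\beta_0)$.
\item[(ii)] The squares in $X(\kappa_0,\beta_0)$ are exactly those of the form \eqref{eq:square} with $w=w_0$ and $u_{\kappa_0}(a)=0$. We have $u_{\kappa_0}(w_0)=u_{\kappa_0}(w_0'')=0$ and $u_{\kappa_0}(w_0')=\beta_0$. Moreover $0<|w_0''|<|w_0|<1$ and $|w_0'|<1$.
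\item[(iii)] The functions $u_{\kappa_0}(w)$ and $u_{\kappa_0}(w'')$ of $w$ have independent differentials at $w_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w=e^{-\varphi/\kappa-i\varphi}$ as in Lemma~\ref{lem:arms}, and put
\[
H(\kappa,\varphi)=u_\kappa(w'),\qquad G(\kappa,\varphi)=u_\kappa(w'').
\]
We regard $H$ as real-valued, as in that lemma. The function $G$ is defined where $w''\ne0$.

With $\lambda=1+i\kappa$ we have $u_\kappa(z)=\Im(\bar\lambda\log z)$ and $\partial_\varphi w=-\lambda w/\kappa$. Differentiating gives
\begin{equation}\label{eq:derivs}
\partial_\varphi H=\frac{\nu}{|w'|^2},\qquad
\partial_\varphi G=\frac{\nu}{|w''|^2},\qquad
\nu=\frac{|\lambda|^2}{\kappa}\,|w|\,(\cos\varphi-\sin\varphi).
\end{equation}
Here we used $\Re(w\overline{w'})=\Re((1-i)w)$ and $\Im((1-i)w\overline{w''})=-\Re((1-i)w)$.

So $H$ is strictly increasing in $\varphi$ up to $\pi/4$ and strictly decreasing afterwards. At $\varphi=\pi/4$, with $r=|w|=e^{-\pi/4\kappa}$, we have
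\begin{equation}\label{eq:quarter}
w=re^{-i\pi/4},\qquad w'=(\sqrt2-r)e^{i\pi/4},\qquad w''=i(1-\sqrt2\,r).
\end{equation}
If $\kappa<\kappa_*$, then $r<1/\sqrt2$, and therefore
\[
H(\kappa,\varphi)\le\frac\pi4-\kappa\log(\sqrt2-r)<\frac\pi4+\kappa_*\log\sqrt2=\frac\pi2 .
\]
By Lemma~\ref{lem:arms}, there is no square in $X(\kappa,\pi/2)$ for $0<\kappa<\kappa_*$. This proves (i) on the first two segments of $\Lambda$, for any $\kappa_0<\kappa_*$.

As $\kappa$ increases to $\kappa_*$, we have $r\to1/\sqrt2$ and $H(\kappa,\pi/4)\to\pi/2$. Meanwhile the real lift
\[
G(\kappa,\pi/4)=\frac\pi2-\kappa\log(1-\sqrt2\,r)
\]
increases strictly to infinity. Choose $\kappa_1<\kappa_*$ at which this lift is a multiple of $2\pi$. Take it so near $\kappa_*$ that $H(\kappa_1,\pi/4)>1.56$, and that $0<|w''|<|w|$ and $|w'|<1$ at $(\kappa_1,\pi/4)$. From now on we use the real lift of $G$ which vanishes at this point.

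Put $\rho=|w''|^2/|w'|^2$. From \eqref{eq:quarter}, at $\varphi=\pi/4$,
\[
\partial_\varphi\log\rho=\frac2\kappa\left(\frac{r}{1/\sqrt2-r}-\frac r{\sqrt2-r}\right)>0 .
\]
So there is a closed interval $J$ centered at $\pi/4$ such that, for $\varphi\in J$ and $\kappa$ near $\kappa_1$, the function $\rho$ is strictly increasing in $\varphi$, we have $|G|<1$, and the inequalities between the moduli persist.

Take $\kappa_0$ slightly larger than $\kappa_1$, and suppress it from the notation. Then $G(\pi/4)>0$. By \eqref{eq:derivs}, $G$ has exactly two zeros $\varphi_-<\pi/4<\varphi_+$ in $J$. Both are simple, and both tend to $\pi/4$ as $\kappa_0\to\kappa_1$. Since $dH=\rho\,dG$ and $\rho$ is increasing,
\[
H(\pi/4)-H(\varphi_-)<\rho(\pi/4)\,G(\pi/4)<H(\pi/4)-H(\varphi_+).
\]
Hence $H(\varphi_-)>H(\varphi_+)$. If $\kappa_0$ is close enough to $\kappa_1$, then $H(\varphi_-)$ also exceeds $1.55$ and the supremum of $H$ outside $J$.

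Put $\beta_0=H(\varphi_-)$, and let $w_0$ be the corresponding value of $w$. Choose $\beta_1<\beta_0$ which still exceeds $H(\varphi_+)$, the number $1.55$, and that supremum.

Consider a square in $X(\kappa_0,\beta)$ with $\beta_1\le\beta\le\pi/2$. By Lemma~\ref{lem:arms} it has $H(\varphi)=\beta$, so $\varphi\in J$. Its fourth vertex is nonzero, and $|G(\varphi)|<1<\beta$, so that vertex lies on the first arm. Thus $G(\varphi)=0$. This forces $\varphi=\varphi_-$ and $\beta=\beta_0$, which proves (i) and (ii). Statement (iii) holds because the zero $\varphi_-$ is simple.
\end{proof}

We now let the parameters move along $\Lambda$ as the radius decreases.

\begin{proposition}\label{prop:line}
For every $m\ge0$ there is a bi-Lipschitz embedded line $Y\subset\C$ through $0$ with the following properties.
\begin{enumerate}
\item[(i)] $Y$ is smooth away from $0$, and agrees with the real axis outside a disc.
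\item[(ii)] Near $0$, it agrees with a rotated copy of $X(\kappa_0,\beta_1)$ if $m$ is odd, and with a straight line if $m$ is even.
\item[(iii)] $Y$ has exactly $m$ inscribed squares. They are transverse, have no vertex at $0$, and are inscribed in order.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a smooth map $s\mapsto(\kappa(s),\beta(s))$ from $\R$ to $\Lambda$ which equals $(0,\pi)$ for $s\ge1$ and is constant for $s\le-1$. Let it pass through $(\kappa_0,\beta_0)$ exactly $m$ times, at $s_1,\dots,s_m$, with $\beta'(s_j)\ne0$. Let its value for $s\le-1$ be $(\kappa_0,\beta_1)$ if $m$ is odd, and $(0,\pi)$ if $m$ is even.

For $\varepsilon>0$ put $\theta(r)=-\int_{\log r}^\infty\kappa(\varepsilon\tau)\,d\tau$. Let $Y_\varepsilon$ consist of $0$ and the two arms
\[
A_\varepsilon=\{re^{i\theta(r)}:r>0\},\qquad
B_\varepsilon=\{re^{i(\theta(r)+\beta(\varepsilon\log r))}:r>0\}.
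\]
Properties (i) and (ii) are clear. The parametrization by signed radius has bounded speed. Two points of radii $r,r'$ are at distance at least $|r-r'|$, and at distance at least a constant times $r+r'$ if they lie on different arms. So $Y_\varepsilon$ is bi-Lipschitz. We claim that (iii) holds for small $\varepsilon$.

Suppose that $\varepsilon_j\to0$ and that $S_j$ is a square on $Y_{\varepsilon_j}$. Let $r_j$ be the largest modulus of its vertices, and pass to a subsequence with $\varepsilon_j\log r_j\to s\in[-\infty,\infty]$. Divide the curve and the square by the point of $A_{\varepsilon_j}$ of modulus $r_j$. The rescaled curves converge to $X(\kappa(s),\beta(s))$, in $C^1$ on compact subsets of $\C\setminus\{0\}$.

The rescaled squares cannot collapse to a point of the unit circle, since short chords near such a point are nearly parallel. So they subconverge to a square in $X(\kappa(s),\beta(s))$. By Proposition~\ref{prop:wall}, $s$ is one of $s_1,\dots,s_m$, and the limit is the square with $a=1$ and $w=w_0$.

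Thus, for small $\varepsilon$, every square on $Y_\varepsilon$ has the form \eqref{eq:square} with $w$ near $w_0$ and $\varepsilon\log|a|$ near some $s_j$. Moreover $a,aw,aw''\in A_\varepsilon$ and $aw'\in B_\varepsilon$.

Near $s_j$ the function $\kappa$ is constant and equal to $\kappa_0$. So, writing $u=u_{\kappa_0}$, these four incidences are exactly the equations
\[
u(a)=\text{const},\qquad u(w)=0,\qquad u(w'')=0,\qquad u(w')=\beta(\varepsilon\log|aw'|).
\]
By Proposition~\ref{prop:wall}(iii), the middle two equations force $w=w_0$. The last one then reads $\varepsilon\log|aw_0'|=s_j$, and the first determines $\arg a$. Hence there is exactly one square for each $s_j$.

In the coordinates $(u(a),w,\log|a|)$ on the space of squares, the derivative of this system is block triangular with invertible diagonal blocks. So the square is transverse. Traveling inward along $A_\varepsilon$ and then outward along $B_\varepsilon$, we meet the vertices $a,\,aw_0,\,aw_0'',\,aw_0'$ in turn. So the square is inscribed in order.
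\end{proof}

It remains to close up the curve and check stability.

\begin{lemma}\label{lem:stable}
Let $\gamma$ be a Jordan curve which is regular and $C^1$ away from a point $p$. Suppose that near $p$ it agrees with a similar copy, centered at $p$, of a set $X(\kappa,\beta)$ containing no square; or else that it is regular and $C^1$ at $p$ too. Suppose also that every inscribed square is transverse and has no vertex at $p$.

Then $\gamma$ has finitely many inscribed squares. Every small deformation of $\gamma$ has the same number, all transverse, and with their vertices in the same order along the curve.
\end{lemma}

\begin{proof}
Let $\phi_j$ tend to the identity in $C^1$, and let $S_j$ be a square on $\phi_j(\gamma)$ with side $\sigma_j$. Suppose that $\sigma_j\to0$. After translation and magnification by $1/\sigma_j$, the quadruples $\phi_j^{-1}(S_j)$ subconverge to a unit square.

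If $p$ is singular and these quadruples stay within distance $O(\sigma_j)$ of $p$, the limit square lies on a similar copy of $X(\kappa,\beta)$. This is because every dilation of $X(\kappa,\beta)$ about $0$ is also a rotation of it. In every other case, a subsequence of the magnified curves converges locally to a straight line. Both alternatives are impossible.

So the sides are bounded below, and $S_j$ subconverges to a square on $\gamma$. Taking every $\phi_j$ to be the identity shows that the squares on $\gamma$ form a compact discrete set, so there are finitely many. Near each of them, the inverse function theorem gives exactly one square on every small deformation, and that square is transverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spiral}]
Flatten a short arc of a noncircular ellipse, away from the vertices of its square. By Lemma~\ref{lem:stable}, we obtain a smooth Jordan curve $\Gamma$ which contains a straight segment and has exactly one inscribed square. That square is transverse and in order. We may assume that the segment lies on the real axis and is centered at $0$.

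Take $Y$ from Proposition~\ref{prop:line}, with $m=n-1$. For small $\delta$, let $\gamma_\delta$ be obtained by replacing the middle of the segment by the corresponding part of $\delta Y$. This curve carries the square of $\Gamma$ and the $n-1$ squares of $\delta Y$.

For small $\delta$ it carries no others. Indeed, as $\delta\to0$, any sequence of squares on $\gamma_\delta$ has a subsequence which converges either to a square on $\Gamma$ or to a point. In the first case its terms are eventually the square of $\Gamma$, because the curve is unchanged near those four vertices and that square is isolated. In the second case the point is $0$, since $\Gamma$ is smooth and unchanged elsewhere. Then the squares eventually lie on $\delta Y$.

Lemma~\ref{lem:stable} now applies to $\gamma_\delta$ and completes the proof.
\end{proof}

Call an integer $n\ge0$ a \emph{stable count} for a class of Jordan curves if some curve in the class, together with all of its small deformations, has exactly $n$ inscribed squares.

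\begin{corollary}
The stable counts for regular $C^1$ Jordan curves are exactly the odd numbers. The stable counts for rectifiable Jordan curves are exactly the positive integers.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:spiral} realizes all of these numbers. For $C^1$ curves, even numbers are excluded by Corollary~\ref{cor:quad} and Remark~\ref{rem:all}. For rectifiable curves, zero is excluded by the theorem of Asano and Ike \cite{AI} that every rectifiable Jordan curve has an inscribed square.
\end{proof}

Some comparison with earlier work may be useful. Popvassilev \cite{P} constructed smooth convex curves with exactly $n$ squares for every $n\ge1$. When $n$ is even, his examples cannot be transverse, and almost every small quadratic perturbation changes the count. The curves of Theorem~\ref{thm:spiral} are transverse, and the proof of Lemma~\ref{lem:stable} shows that they have no infinitesimal squares. So they satisfy the analogues of both conditions, transversality and boundary-disjointness, on which the method of \cite{CDM} is built. What fails is the existence of a deformation to the ellipse along which boundary-disjointness persists. Matschke \cite{M1,M2} identified special trapezoids as the obstruction to the parity argument for rough curves. Theorem~\ref{thm:spiral} shows that this obstruction can be nonzero, and stably so, with a single singular point.

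\section{Future Directions}

The constant $3$ is the exact threshold for the conclusion ``finite and odd,'' but the examples just above it have infinitely many squares. We do not know the least local chord-arc constant of a curve with a finite, stable, even count.

Our spirals produce a square without a partner. By \cite{AI}, no rectifiable construction can run this process in reverse and absorb the last square of a curve. Whether a curve of infinite length can do so is Toeplitz's question. We do not even know whether almost every quadratic perturbation of an arbitrary Jordan curve has an inscribed square.

\end{document}
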